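\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eqdef}{\coloneqq}

\title[Local smoothness via a geometric sum]{A short proof of local smoothness and concentration\\ for the averaging process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60K35; secondary 60J27, 60K05.}
\keywords{Averaging process; Dirichlet form; renewal equation; geometric sums}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Sau's local smoothness and concentration theorems for the averaging process on the discrete torus $\T^d_N$. It rests on one identity: after normalization, the Dirichlet form of the heat flow is the tail of a random time, and the mean Dirichlet form of the averaging process is the tail of a sum of geometrically many independent copies of that time. A union bound compares the two tails. The same argument lowers the correction $\exp(Bt/N^{d+2})$ in the local smoothness theorem to $\exp(Bt/N^{d+4})$, and we show that this power of $N$ is optimal.
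\end{abstract}

\maketitle

\section{Introduction}

In the \emph{averaging process}, each vertex of a graph carries a mass and each edge carries a Poisson clock. When a clock rings, the two endpoints of its edge share their total mass equally. The expected masses solve the heat equation on the graph, and one would like to know how closely the random masses follow this solution.

Aldous and Lanoue \cite{AL12} brought the model into the theory of mixing times and raised the question of its local smoothness. Its mixing has since been analyzed on the complete graph \cite{CDSZ22}, on finite-dimensional geometries \cite{QS23}, on the hypercube and complete bipartite graphs \cite{CQS23}, and on random regular graphs \cite{CQS26,YZ26}. On the discrete torus, Sau \cite{Sau24} proved that the mean Dirichlet form of the process is comparable to that of the heat flow. He deduced that the process concentrates around its mean well before it mixes. His gradient bound is used in the study of fluctuations in \cite{Sau25}. Concentration on $\Z^d$ was obtained by Eide \cite{Eid24} through singularity analysis of generating functions.

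The purpose of this article is to prove the two main theorems of \cite{Sau24} by a simpler argument. We describe it in Section \ref{sec:summary} and state the results in Section \ref{sec:results}.

\subsection{Setting and model definition}
Fix $d\ge1$ and $N\ge3$. Let $\T^d_N=(\Z/N\Z)^d$, with nearest neighbor edges, and let $\pi\equiv N^{-d}$. For a probability mass function $\eta$ and an edge $xy$, let $\eta^{xy}$ be the result of replacing both $\eta(x)$ and $\eta(y)$ by their average. The averaging process $(\eta_t)_{t\ge0}$ has the bounded generator
\[
\cL F(\eta)\eqdef\sum_{xy}\big(F(\eta^{xy})-F(\eta)\big),
\]
where each unordered edge is counted once. We always start it from the unit mass at the origin, so that $\eta_t$ is the function $\eta_t(0,\cdot)$ of \cite{Sau24}. Expectation over the clocks is denoted by $\E$.

\subsection{The heat flow}
Let $\pi_t$ be the law at time $t$ of the random walk started at the origin with generator
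\[
L\psi(x)\eqdef\frac12\sum_{y\sim x}\big(\psi(y)-\psi(x)\big).
\]
Its spectral gap is $\lambda\eqdef1-\cos(2\pi/N)=1/t_{\rm rel}$. The $L^2(\pi)$-norm and the Dirichlet form are
\[
\|\psi\|_2^2\eqdef\frac1{N^d}\sum_x\psi(x)^2,\qquad
\cE(\psi)\eqdef\frac1{2N^d}\sum_{xy}\big(\psi(x)-\psi(y)\big)^2 .
\]
The two functions to be compared are
\begin{equation}\label{eq:ug}
u(t)\eqdef\frac1{dN^d}\,\E\Big[\cE\Big(\frac{\eta_t}{\pi}\Big)\Big],\qquad
g(t)\eqdef\frac1{dN^d}\,\cE\Big(\frac{\pi_t}{\pi}\Big).
\end{equation}

\subsection{Summary of the argument}\label{sec:summary}
The function $g$ decreases from $1$ to $0$, so it is the tail of a positive random variable. If $\tau_1,\tau_2,\ldots$ are independent copies of this variable, we show that
\begin{equation}\label{eq:intro}
u(t)=\sum_{n\ge1}2^{-n}\,\bP(\tau_1+\dots+\tau_n>t).
\end{equation}
A sum is at least as large as each of its terms, and this gives the lower bound on $u/g$. A sum of $n$ terms exceeds $t$ only if some term exceeds $t/n$. Together with one exponential moment, this gives the upper bound.

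\subsubsection{Comparison with earlier proofs}
The proof in \cite{Sau24} passes to two coupled random walks, and then to their difference, which is a walk with a defect at the origin. A perturbation formula yields a renewal equation $u=g+f*u$, where $f$ is a combination of four transition probabilities. A sign analysis of the one-dimensional heat kernel then gives $f\le(d+\frac12)g$. Finally, convolution powers are estimated by two inductions. The one for the upper bound is taken from the work of Banerjee and Burdzy \cite{BB21} on the smoothing process.

We obtain the same renewal equation directly, by applying $\cL$ to a squared Fourier coefficient. In this form one sees that $f=-g'/2$, which is \eqref{eq:intro} in disguise. The auxiliary walks, the sign analysis and both inductions are then unnecessary. Since $f$ is never replaced by a multiple of $g$, we also get the correct order of the exponential correction.

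\subsubsection{Borrowed ideas}
The renewal equation for $u$ and the variance identity \eqref{eq:variance} are due to Sau \cite[Section 4.1 and Lemma 5.1]{Sau24}; the latter builds on \cite{CQS23}. Using an exponential weight under which the renewal kernel still has mass less than one is an idea from \cite{BB21,Sau24}. The value $\int f=1/2$ is reflected in \cite[Theorem 2]{Sau25}, where the squared gradients of the process are, on average, twice those of the heat flow. Solving a defective renewal equation by a geometric sum is classical, as in the Pollaczek--Khinchine formula \cite{Fel71,AA10}. Our tail estimate combines two standard devices for such sums: isolating the largest term, which gives bounds of Kesten type \cite{FKZ13}, and an exponential moment, as in Lundberg's inequality \cite{AA10}. We prove everything that we use, so none of these works is needed to follow the argument.

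\section{Main results}\label{sec:results}

Throughout, $B,C,C_1,C_2,c$ are positive constants that depend only on $d$; the values of $C$ and $c$ may vary between occurrences. We write $a\asymp b$ if $cb\le a\le Cb$. The threshold implicit in ``$N$ large enough'' also depends only on $d$.

\subsection{Local smoothness}

\begin{theorem}[Local smoothness]\label{th:smooth}
For $d\ge1$, $N$ large enough and every $t\ge0$,
\[
\Big(1+\frac{t\wedge1}{4}\Big)\,\cE\Big(\frac{\pi_t}{\pi}\Big)
\le\E\Big[\cE\Big(\frac{\eta_t}{\pi}\Big)\Big]
\le C\exp\Big(\frac{Bt}{N^{d+4}}\Big)\,\cE\Big(\frac{\pi_t}{\pi}\Big).
\]
\end{theorem}

This implies \cite[Theorem 2.1]{Sau24}, which has an unspecified constant in place of $1/4$ and has $N^{d+2}$ in place of $N^{d+4}$. The next statement, which is not needed for the theorems, shows that the new power cannot be increased.

\begin{proposition}[Optimality]\label{pr:sharp}
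For $d\ge1$, $N\ge3$ and every $t\ge0$,
\[
\E\Big[\cE\Big(\frac{\eta_t}{\pi}\Big)\Big]\ge\exp\Big(\frac{ct}{N^{d+4}}\Big)\,\cE\Big(\frac{\pi_t}{\pi}\Big).
\]
\end{proposition}

\subsection{Concentration}
Set
\[
\Xi(t)\eqdef\frac{N^de^{-2t/t_{\rm rel}}}{(N^{d+2}\wedge t^{d/2+1})\vee1},\qquad
\kappa(t)\eqdef(t\wedge1)+\frac{t}{N^{d+2}} .
\]

\begin{theorem}[Concentration]\label{th:conc}
For $d\ge1$, $N$ large enough and every $t\ge0$,
\[
C_1\,\kappa(t)\,\Xi(t)\le\E\Big[\Big\|\frac{\eta_t}{\pi}-\frac{\pi_t}{\pi}\Big\|_2^2\Big]
\le C_2\,\kappa(t)\,\Xi(t)\exp\Big(\frac{Bt}{N^{d+4}}\Big).
\]
\end{theorem}

Since $t\wedge1\le\kappa(t)\le2(t\wedge1)\exp(t/N^{d+2})$, this implies \cite[Theorem 2.4]{Sau24}.

\subsection{Structure of the paper}
Section \ref{sec:prelim} contains a Fourier computation and the standard estimate on $g$. Theorem \ref{th:smooth} and Proposition \ref{pr:sharp} are proved in Section \ref{sec:smooth}, and Theorem \ref{th:conc} in Section \ref{sec:conc}.

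\section{Preliminaries}\label{sec:prelim}

\subsection{Fourier modes}
For $k\in\Z^d\cap(-N/2,N/2]^d$, define
\[
\chi_k(x)\eqdef e^{2\pi\mathrm{i}\,k\cdot x/N},\qquad
\widehat\psi(k)\eqdef\sum_x\psi(x)\chi_k(x),\qquad
\lambda_k\eqdef\sum_{j=1}^d\Big(1-\cos\frac{2\pi k_j}{N}\Big).
\]
Then $L\chi_k=-\lambda_k\chi_k$, so $\widehat\pi_t(k)=e^{-\lambda_kt}$. Moreover $\lambda=\min_{k\ne0}\lambda_k$ and, with $|k|$ the Euclidean norm,
\begin{equation}\label{eq:eig}
8|k|^2/N^2\le\lambda_k\le2\pi^2|k|^2/N^2 .
\end{equation}
Parseval's identity gives
\begin{equation}\label{eq:parseval}
\Big\|\frac\psi\pi\Big\|_2^2=\sum_k|\widehat\psi(k)|^2,\qquad
\cE\Big(\frac\psi\pi\Big)=\sum_k\lambda_k|\widehat\psi(k)|^2 .
\end{equation}
The weights $w_k\eqdef\lambda_k/(dN^d)$ sum to one, $w_0=0$, and \eqref{eq:ug} becomes
\begin{equation}\label{eq:ug-fourier}
u(t)=\sum_kw_k\,\E\big[|\widehat\eta_t(k)|^2\big],\qquad
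g(t)=\sum_kw_k\,e^{-2\lambda_kt}.
\end{equation}
In particular $0\le u\le1$, because $|\widehat\eta_t(k)|\le1$.

\begin{lemma}\label{lem:modes}
For all $k$ and $t\ge0$, we have $\E[\widehat\eta_t(k)]=e^{-\lambda_kt}$ and
\begin{equation}\label{eq:modes}
\E\big[|\widehat\eta_t(k)|^2\big]=e^{-2\lambda_kt}+\lambda_k\int_0^te^{-2\lambda_ks}\,u(t-s)\,\dd s .
\end{equation}
\end{lemma}

\begin{proof}
An update of the edge $xy$ changes $\widehat\eta(k)$ by
\[
\delta_{xy}\eqdef-\tfrac12\big(\eta(x)-\eta(y)\big)\big(\chi_k(x)-\chi_k(y)\big).
\]
Summation by parts gives $\cL\widehat\eta(k)=\sum_{xy}\delta_{xy}=\sum_x\eta(x)L\chi_k(x)=-\lambda_k\widehat\eta(k)$. As $\widehat\eta_0(k)=1$, the first claim follows. Expanding $|\widehat\eta(k)+\delta_{xy}|^2$ and grouping the edges by direction, we get
\[
\cL|\widehat\eta(k)|^2=-2\lambda_k|\widehat\eta(k)|^2
+\sum_{j=1}^d\Big(1-\cos\frac{2\pi k_j}{N}\Big)\,\frac12\sum_x\big(\eta(x+e_j)-\eta(x)\big)^2 .
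\]
The law of $\eta_t$ is invariant under permutations of the coordinates. Hence $\frac12\E\big[\sum_x(\eta_t(x+e_j)-\eta_t(x))^2\big]$ does not depend on $j$, and by \eqref{eq:ug} it equals $u(t)$. So $m(t)\eqdef\E[|\widehat\eta_t(k)|^2]$ solves $m'=-2\lambda_km+\lambda_ku$ with $m(0)=1$. This is \eqref{eq:modes}.
\end{proof}

\subsection{Decay of the heat flow}
Let $\alpha\eqdef d/2+1$ and
\[
G(t)\eqdef e^{2\lambda t}g(t)=\sum_{k\ne0}w_k\,e^{-2(\lambda_k-\lambda)t}.
\]
This function is non-increasing, with $G(0)=1$. The following estimate is standard, and is recorded in \cite[Section 2.1]{Sau24}. We include a proof for completeness.

\begin{lemma}\label{lem:heat}
For all $t\ge0$,
\begin{equation}\label{eq:heat}
G(t)\asymp(1+t)^{-\alpha}+N^{-d-2}.
\end{equation}
Consequently, $dN^dg(t)\asymp\Xi(t)$, and
\begin{equation}\label{eq:scaling}
G(t/n)\le Cn^\alpha\,G(t),\qquad n\ge1 .
\end{equation}
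\end{lemma}

\begin{proof}
\emph{Upper bound.} By \eqref{eq:eig}, at most $C$ modes have $\lambda_k\le2\lambda$, and they contribute at most $CN^{-d-2}$ to $G$. The other modes satisfy $2(\lambda_k-\lambda)\ge\lambda_k$. For $t>0$ they contribute at most
\[
\frac1{N^d}\sum_{k\ne0}\lambda_ke^{-\lambda_kt}
\le\frac{2}{tN^d}\sum_{k\in\Z^d\setminus\{0\}}e^{-4t|k|^2/N^2}\le Ct^{-\alpha}.
\]
Here we used $xe^{-xt}\le(2/t)e^{-xt/2}$, and the fact that a centered ball of any radius $r>0$ contains at most $(3r)^d$ nonzero lattice points. For $t\le1$, use $G\le1$ instead.

\emph{Lower bound.} The mode $k=e_1$ gives $G(t)\ge cN^{-d-2}$. This suffices if $K\eqdef\lfloor N/(2\sqrt{1+t})\rfloor$ is zero. Otherwise, each $k\in\{1,\ldots,K\}^d$ has $\lambda_kt\le\pi^2d/2$, so
\[
G(t)\ge\frac{c}{N^{d+2}}\sum_{k\in\{1,\ldots,K\}^d}|k|^2\ge c\,(K/N)^{d+2}\ge c\,(1+t)^{-\alpha}.
\]
This proves \eqref{eq:heat}, of which $dN^dg\asymp\Xi$ is a restatement. Finally, \eqref{eq:scaling} follows from \eqref{eq:heat} and $1+t\le n(1+t/n)$.
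\end{proof}

\section{Proof of Theorem \ref{th:smooth}}\label{sec:smooth}

\subsection{A geometric sum}
Pick a mode $k$ with probability $w_k$, and let $\tau$ be an exponential time of rate $2\lambda_k$. By \eqref{eq:ug-fourier}, $\bP(\tau>t)=g(t)$. Let $\tau_1,\tau_2,\ldots$ be independent copies of $\tau$, and put $S_0\eqdef0$ and $S_n\eqdef\tau_1+\dots+\tau_n$.

\begin{proposition}\label{pr:geom}
For all $t\ge0$,
\begin{equation}\label{eq:geom}
u(t)=\sum_{n\ge1}2^{-n}\,\bP(S_n>t).
\end{equation}
\end{proposition}

\begin{proof}
Multiplying \eqref{eq:modes} by $w_k$ and summing over $k$ gives
\begin{equation}\label{eq:renewal}
u(t)=g(t)+\int_0^tf(s)\,u(t-s)\,\dd s,\qquad
f(s)\eqdef\sum_kw_k\lambda_ke^{-2\lambda_ks}=-\tfrac12g'(s).
\end{equation}
Thus $2f$ is the density of $\tau$. Conditioning on $\tau_1$, we have
\[
\bP(S_n>t)=g(t)+\int_0^t2f(s)\,\bP(S_{n-1}>t-s)\,\dd s,\qquad n\ge1 .
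\]
Multiply by $2^{-n}$ and sum over $n$. This shows that the right-hand side $v$ of \eqref{eq:geom} also solves \eqref{eq:renewal}. Both $u$ and $v$ are bounded and $\int_0^\infty f=\frac12$, so $\sup|u-v|\le\frac12\sup|u-v|$. Hence $u=v$.
\end{proof}

\subsection{Lower bound in Theorem \ref{th:smooth}}
For $n\ge2$ we have $\bP(S_n>t)\ge\bP(\tau_1\vee\tau_2>t)=g(t)+g(t)(1-g(t))$. Therefore \eqref{eq:geom} gives
\[
u(t)\ge\Big(1+\frac{1-g(t)}2\Big)g(t).
\]
The function $g$ is convex and decreasing, with $g(0)=1$. Also $g(1)\le\frac12$, because $\lambda_ke^{-2\lambda_k}\le\frac12$ for each of the $N^d$ modes. Hence $1-g(t)\ge(t\wedge1)/2$, and the lower bound follows. \qed

\subsection{Upper bound in Theorem \ref{th:smooth}}
Let $\beta\eqdef B/N^{d+4}$ and $\gamma\eqdef2\lambda-\beta$. For fixed $B$ and $N$ large enough, $0<\gamma\le C/N^2$. By \eqref{eq:heat},
\[
\bE[e^{\gamma\tau}]=1+\gamma\int_0^\infty e^{-\beta t}G(t)\,\dd t
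\le1+\frac C{N^2}\Big(1+\frac1{\beta N^{d+2}}\Big)=1+\frac C{N^2}+\frac CB ,
\]
with $C$ independent of $B$. Choosing first $B$ and then $N$ large enough, we obtain
\begin{equation}\label{eq:mgf}
\bE[e^{\gamma\tau}]\le3/2 .
\end{equation}

If $S_n>t$, then one of $\tau_1,\ldots,\tau_n$ exceeds $t/n$. By symmetry, and then by conditioning on $S_{n-1}$,
\[
\bP(S_n>t)\le n\,\bP\big(\tau_n>t/n,\ \tau_n>t-S_{n-1}\big)=n\,\bE[g(R)],
\]
where $R\eqdef(t/n)\vee(t-S_{n-1})$. Since $G$ is non-increasing and $0<\gamma\le2\lambda$,
\[
g(R)=G(R)\,e^{-2\lambda R}\le G(t/n)\,e^{-\gamma(t-S_{n-1})}.
\]
Take expectations and apply \eqref{eq:mgf} and \eqref{eq:scaling}. As $G(t)e^{-\gamma t}=e^{\beta t}g(t)$, we get
\[
\bP(S_n>t)\le Cn^{\alpha+1}(3/2)^{n-1}e^{\beta t}g(t).
\]
Inserting this into \eqref{eq:geom} yields
\[
u(t)\le Ce^{\beta t}g(t)\sum_{n\ge1}n^{\alpha+1}(3/4)^n\le Ce^{\beta t}g(t).
\]
By \eqref{eq:ug}, the proof of Theorem \ref{th:smooth} is complete. \qed

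\subsection{Proof of Proposition \ref{pr:sharp}}
Keeping only the mode $e_1$ in \eqref{eq:renewal}, we have $f(s)\ge b\,e^{-2\lambda s}$ with $b\eqdef\lambda^2/(dN^d)\ge c/N^{d+4}$. Since $G$ is non-increasing, $g(t-s)\ge e^{2\lambda s}g(t)$ for $0\le s\le t$. Dividing \eqref{eq:renewal} by $g(t)$, we find that $\rho\eqdef u/g$ satisfies
\[
\rho(t)\ge1+b\int_0^t\rho(s)\,\dd s .
\]
Iterating this inequality gives $\rho(t)\ge e^{bt}$. \qed

\section{Proof of Theorem \ref{th:conc}}\label{sec:conc}

Write $(a*b)(t)\eqdef\int_0^ta(s)b(t-s)\,\dd s$. By \eqref{eq:parseval} and Lemma \ref{lem:modes},
\begin{equation}\label{eq:variance}
\E\Big[\Big\|\frac{\eta_t}{\pi}-\frac{\pi_t}{\pi}\Big\|_2^2\Big]
=\sum_k\Big(\E\big[|\widehat\eta_t(k)|^2\big]-e^{-2\lambda_kt}\Big)=dN^d\,(g*u)(t).
\end{equation}
Theorem \ref{th:smooth} gives
\[
(g*g)(t)\le(g*u)(t)\le Ce^{Bt/N^{d+4}}(g*g)(t),
\]
so it remains to show that $dN^d(g*g)\asymp\kappa\,\Xi$. We have $(g*g)(t)=e^{-2\lambda t}(G*G)(t)$. By the monotonicity of $G$ and \eqref{eq:scaling},
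\[
G(t)\int_0^tG\le(G*G)(t)=2\int_0^{t/2}G(s)\,G(t-s)\,\dd s\le2G(t/2)\int_0^tG\le CG(t)\int_0^tG .
\]
Since $\alpha>1$, \eqref{eq:heat} gives $\int_0^tG\asymp\kappa(t)$. Hence $g*g\asymp\kappa\,g$, and we conclude because $dN^dg\asymp\Xi$ by Lemma \ref{lem:heat}. \qed

\end{document}
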